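\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zk}{\mathbb{Z}/k\mathbb{Z}}
\newcommand{\spinc}{\mathrm{spin}^{c}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\ana}{\mathrm{ana}}

\begin{document}
\title[$K$-homology with coefficients via closed manifolds]{Geometric $K$-homology with coefficients:\\ The Isomorphism via Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 19K33; Secondary: 19K56, 46L85, 55N20}
\keywords{$K$-homology, $\zk$-manifolds, Moore spaces, the Freed-Melrose index theorem}

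\begin{abstract}
We give a simpler proof of Deeley's theorem that, for a finite CW-complex, the Dirac operator defines an isomorphism from geometric to analytic $K$-homology with coefficients in $\zk$. One homotopy computes the analytic class of a $\zk$-manifold whose boundary can be capped off. The rest is a passage between $\zk$-manifolds and closed manifolds over a Moore space. The geometric Bockstein sequence is not used, and follows as a corollary. We also describe the connection with the Freed-Melrose index theorem.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Dee1}, Deeley used $\spinc$ $\zk$-manifolds to build a model for $K$-homology with coefficients in $\zk$, in the style of Baum and Douglas \cite{BD}. In \cite{Dee2}, he used Rosenberg's Dirac class \cite{Ros} to map this model to Schochet's analytic one \cite{Sch}:
$$\Phi:K^{\geo}_*(X;\zk)\longrightarrow K^{\ana}_*(X;\zk).$$
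The main theorem of \cite{Dee2} says that $\Phi$ is well-defined and is an isomorphism for every finite CW-complex $X$. We give a simpler proof of this theorem, for the same map and for every $k$ (see Theorem \ref{main}).

The original proof starts from the theorem of Baum, Higson and Schick \cite{BHS} that the integral map $\mu:K_*^{\geo}(X)\to K_*(X)$ is an isomorphism, and adds three substantial arguments. For bordism invariance, groupoid $C^*$-algebras are attached to $\zk$-manifolds with boundary, and the connecting map of an extension of these algebras is computed on the Dirac class. For vector bundle modification, the analysis of the Dirac operator on a sphere bundle is repeated over Rosenberg's algebra. For bijectivity, one needs the geometric Bockstein sequence, whose proof in \cite{Dee1} requires a second geometric model and a theory of normal bordism for $\zk$-cycles. A related isomorphism for general mapping cones, defined by embeddings, is treated in \cite{Dee3} along the same lines.

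We also start from \cite{BHS}, but we need none of these three arguments. Let $c$ be a cycle on the $\zk$-manifold $(Q,P)$, let $r$ denote reduction mod $k$, and let $Y=S^1\cup_k e^2$ be the Moore space. The proof has three steps.
\begin{enumerate}
\item If $P$ bounds a manifold $W$, then $\Phi(c)=r\mu(Q\cup kW)$. This is the only analytic step, and it gives bordism invariance at once.
\item Gluing $Q\times S^1$ to the product of $P$ with a $k$-holed sphere gives a closed cycle $Tc$ over $X\times Y$. By the first step, $\Phi(c)$ is determined by $\mu(Tc)$ and $\mu(P)$. Invariance under modification is therefore inherited from closed manifolds.
\item Transversality turns a closed cycle $m$ over $X\times Y$ into a $\zk$-cycle $Sm$ over $X$, and $STc=c$. The Five Lemma, applied to two \emph{analytic} exact sequences, shows that $\Phi\circ S$ is bijective on the relative $K$-homology of $(X\times Y,X\times pt)$. Since $S$ is onto, $\Phi$ is bijective.
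\end{enumerate}

The geometric constructions are known. That $\zk$-manifolds describe bordism with Moore space coefficients goes back to Sullivan (see \cite{MS}). The manifold $Tc$ appears in Bunke's work on $\eta$-invariants \cite[Section 3.5]{Bun2}, which credits the use of Moore spaces to Freed and Melrose \cite{FM} and to Atiyah, Patodi and Singer \cite{APS}. The first step is a cut-and-paste statement in the spirit of the relative index theorems of \cite{Bun1,Naz}, and a homotopy with a similar purpose occurs in the proof of bordism invariance in \cite{Dee3}. The final use of the Five Lemma, with its two commuting squares, is adapted from \cite{Dee2}. The contribution of this paper is the pair of formulas in Propositions \ref{cap} and \ref{formula}, and the way they are combined with $S$ and $T$.

The rest of this section recalls the geometric model. Section 2 contains the proof, which uses no result of \cite{Dee1} or \cite{Dee2}. Section 3 deduces the geometric Bockstein sequence and treats the case of a point.

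\subsection{Geometric $\zk$-cycles}
Fix a positive integer $k$ and a finite CW-complex $X$. All groups are $\Z/2\Z$-graded, and a sign written $\pm$ depends only on the degrees involved. A \emph{closed cycle} is a Baum-Douglas cycle $(M,E,f)$. Thus $M$ is a closed $\spinc$ manifold, $E$ is a Hermitian vector bundle, and $f:M\to X$ is continuous. We often name a cycle by its manifold. The following definitions are those of \cite{Dee1,Dee2}.

\begin{define}
A \emph{$\zk$-cycle} $c=((Q,P),(E,F),f)$ over $X$ consists of:
\begin{enumerate}
\item a compact $\spinc$ manifold $Q$ whose collared boundary is identified with the disjoint union $kP$ of $k$ copies of a closed $\spinc$ manifold $P$;
\item a Hermitian bundle $E$ over $Q$, identified over each copy of $P$ with a bundle $F$;
\item a continuous map $f:Q\to X$ with the same restriction to each copy of $P$.
\end{enumerate}
We write $\partial c$ for the closed cycle $(P,F,f|_P)$. Closed cycles are the $\zk$-cycles with $P=\emptyset$.
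\end{define}

\begin{define}\label{defcap}
A \emph{compact cap} for $c$ is a compact $\spinc$ manifold $W$ with $\partial W=-P$, together with extensions of $F$ and $f|_P$ over $W$. It determines a closed cycle $Q\cup kW$. The cycle $c$ is a \emph{boundary} if it has a compact cap for which $Q\cup kW$ is a boundary in the sense of Baum and Douglas. (In \cite{Dee2}, the cap is called $\bar P$ and the null-bordism is called $\bar Q$.)
\end{define}

\begin{define}
The group $K_n^{\geo}(X;\zk)$ consists of the $\zk$-cycles with $\dim Q\equiv n \bmod 2$, under disjoint union, modulo the following relations.
\begin{enumerate}
\item \emph{Direct sum}: the union of two cycles that differ only in their bundles is equivalent to the cycle carrying the sum of these bundles.
\item \emph{Bordism}: $c\sim c'$ if $c\sqcup -c'$ is a boundary.
\item \emph{Vector bundle modification}: $c\sim c^V$. Here $V$ is a $\spinc$ vector bundle of even rank over $Q$, with its restrictions to the $k$ copies of $P$ identified, and $c^V$ is obtained by applying the Baum-Douglas modification by $V$ to both $Q$ and $P$.
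\end{enumerate}
\end{define}

The same relations on closed cycles and closed bordisms define $K^{\geo}_n(X)$. For a second countable locally compact space $U$, we write $K_n(U)=K^{-n}(C_0(U))$.

\begin{theorem}[{\cite[Section 6]{BHS}}]\label{bhs}
For finite CW-complexes, the formula $\mu(M,E,f)=f_*[D_E]$, where $D_E$ is the Dirac operator twisted by $E$, defines a natural isomorphism $\mu:K_*^{\geo}(X)\to K_*(X)$.
\end{theorem}

\section{Main Results}

\subsection{Analytic $K$-homology with coefficients in $\zk$}
\begin{define}
Let
$$A=C^*(pt;\zk)=\{h\in C_0([0,\infty),M_k) : h(0)\in\C\cdot I_k\},$$
and set $K_n^{\ana}(U;\zk)=K^{-n}(C_0(U)\otimes A)$. We put $h(\infty)=0$ for $h\in A$.
\end{define}

The algebra $A$ is the mapping cone of the unital inclusion $\C\to M_k$. Hence the extension $0\to C_0((0,\infty),M_k)\to A\to\C\to 0$ gives the exact sequence
\begin{equation}\label{bock}
K_n(X)\xrightarrow{\,k\,}K_n(X)\xrightarrow{\,r\,}K_n^{\ana}(X;\zk)\xrightarrow{\,\delta\,}K_{n-1}(X)\xrightarrow{\,k\,}K_{n-1}(X).
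\end{equation}
The map $r$ is induced by $h\mapsto h(0)$. The map $\delta$ is restriction to the corner $C(X)\otimes C_0(0,\infty)e_{11}$, followed by the inverse of the suspension isomorphism, which is the external product with the Dirac class of $(0,\infty)$.

\begin{lemma}\label{kills}
Multiplication by $k$ is zero on $K_*^{\ana}(X;\zk)$.
\end{lemma}
\begin{proof}
For a point, \eqref{bock} gives $K^0(A)\cong\zk$ and $K^1(A)=0$. Apply $KK(A,-)$ to the extension above. Since $KK(A,C_0((0,\infty),M_k))\cong K^1(A)=0$, the group $KK(A,A)$ embeds in $K^0(A)$. So $k$ annihilates the class of $\mathrm{id}_A$, and therefore that of $\mathrm{id}_{C(X)\otimes A}$.
\end{proof}

\subsection{Rosenberg's $C^*$-algebra and caps}
We use three standard facts.
\begin{enumerate}
\item[(F1)] A twisted Dirac operator $D$ on a complete manifold is essentially self-adjoint, $\psi(D+i)^{-1}$ is compact for compactly supported functions $\psi$, and $e^{isD}$ has propagation speed at most one \cite[Chapter 10]{HR}.
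\item[(F2)] Suppose a separable $C^*$-algebra $B$ acts on the same graded Hilbert space. Suppose also that, for $b$ in a dense $*$-subalgebra, $b$ preserves the domain of $D$, $[D,b]$ is bounded and $b(D+i)^{-1}$ is compact. Then $\chi(D)$ defines a class $[D]\in K^*(B)$, independent of the normalizing function $\chi$. The external product $[D_1]\times[D_2]$ of two such classes is represented by $D_1\hat\otimes 1+1\hat\otimes D_2$ \cite{BJ}.
\item[(F3)] The twisted Dirac class of a $\spinc$ manifold without boundary, compact or not, is independent of the metric and connections. It is compatible with products and with restriction to open subsets \cite[Sections 10.8 and 11.2]{HR}.
\end{enumerate}

Let $c=((Q,P),(E,F),f)$ be a $\zk$-cycle of degree $n$. Choose a metric and connections on $Q$ that are of product form near $\partial Q$ and agree on the $k$ collars. Let $W$ be either a compact cap, or the cylinder $P\times[0,\infty)$ with all data pulled back from $P$. Extend the metric and connections over $Z=Q\cup kW$, in the same way on each copy of $W$. The twisted Dirac operator $D_Z$ acts on the space of spinors
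$$L^2(Z)=L^2(Q)\oplus\bigl(L^2(W)\otimes\C^k\bigr).$$
The following algebra acts on this space by multiplication:
$$B_W=\{(b,b')\in C(Q)\oplus C_0(W,M_k) : b'|_P=\mathrm{diag}(b|_{kP})\}.$$
It contains $C_0(Z)$ as its diagonal part, and $C_c^\infty(Z)+C_c^\infty(\mathrm{int}\,W,M_k)$ is a dense $*$-subalgebra. Elements of this subalgebra have compact support. They have bounded commutators with $D_Z$, because $D_Z$ is the same operator on each copy of $W$. By (F1) and (F2), we obtain a class $[D_Z]\in K^{-n}(B_W)$.

Call a continuous map $\tau:W\to[0,\infty]$ a \emph{height} if it vanishes on $\partial W$ and, when $W$ is the cylinder, tends to $\infty$ at infinity. A height defines a $*$-homomorphism
$$\varphi_\tau:C(X)\otimes A\to B_W,\qquad a\otimes h\mapsto\bigl(h(0)\,(a\circ f),\ (a\circ f)(h\circ\tau)\bigr).$$

\begin{define}\label{defPhi}
Let $W$ be the cylinder, let $t$ be its second coordinate, and write $N$ for $Z$. Set
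$$\Phi(c)=\varphi_t^*[D_N]\in K_n^{\ana}(X;\zk).$$
\end{define}

In this case $B_W$ is Rosenberg's algebra $C^*(Q,P;\zk)$ and $\varphi_t$ is the homomorphism $\tilde f$ of \cite{Dee2}. So $\Phi$ is the map defined there. It is clearly additive for disjoint unions and for direct sums of bundles, and $\Phi(m)=r\mu(m)$ for a closed cycle $m$.

\begin{prop}\label{cap}
If $W$ is a compact cap for $c$, then $\Phi(c)=r\mu(Q\cup kW)$.
\end{prop}
\begin{proof}
Insert a cylinder $P\times[0,3]$ at the boundary of $W$. This does not change $\mu(Q\cup kW)$, and it makes $N$ and $Z=Q\cup kW$ agree, with all their data, on $Q\cup k(P\times[0,3])$.

Identify $[0,\infty]$ with $[0,1]$. The heights then form a convex set, so on each of $N$ and $Z$ the homotopy class of $\varphi_\tau$ is independent of $\tau$. On $Z$ we may take $\tau=0$, which gives $\varphi_0^*[D_Z]=r\mu(Z)$. On both manifolds we may take the height $\lambda$ equal to $t/(1-t)$ on $P\times[0,1)$ and to $\infty$ elsewhere. It remains to show that $\varphi_\lambda^*[D_N]=\varphi_\lambda^*[D_Z]$.

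Let $p$ be the projection onto $L^2(Z_1)$, where $Z_1=Q\cup k(P\times[0,1])$. On either manifold, every $b$ in the image of $\varphi_\lambda$ satisfies $b=pbp$. Hence
$$(\chi(D)-p\chi(D)p)\,b=(1-p)[\chi(D),b]$$
is compact, and each class is represented on $L^2(Z_1)$ by $p\chi(D)p$. The two representations on $L^2(Z_1)$ coincide. So do the two operators, for the normalizing function
$$\chi(x)=\frac2\pi\int_0^1(1-s)\,\frac{\sin sx}{s}\,ds .$$
Indeed, if $\xi$ is smooth and supported in the interior of $Z_1$, and $|s|\le1$, then $e^{isD_N}\xi=e^{isD_Z}\xi$ by finite propagation speed.
\end{proof}

\begin{cor}\label{bordism}
The class $\Phi(c)$ is independent of the metric and connections, and bordant cycles have the same class.
\end{cor}
\begin{proof}
If $c$ is a boundary, then $\Phi(c)=r\mu(Q\cup kW)=0$ for every choice of metric and connections, since $\mu$ vanishes on boundaries. Applied to $c\sqcup-c$, with unrelated choices on the two parts, this gives independence of the choices and $\Phi(-c)=-\Phi(c)$. Bordism invariance follows by additivity.
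\end{proof}

\begin{lemma}\label{props}
Let $c$ be a $\zk$-cycle over $X$, and let $m$ be a closed cycle over a finite CW-complex $X'$. Then
\begin{enumerate}
\item $\Phi(c\times m)=\Phi(c)\times\mu(m)$ and $\Phi(m\times c)=\mu(m)\times\Phi(c)$;
\item $\delta\Phi(c)=\pm\mu(\partial c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
With product metrics and connections, the representation and the operator for a product cycle are the tensor products of those for the factors. So (1) follows from (F2).

The restriction of $\Phi(c)$ to $C(X)\otimes C_0(0,\infty)e_{11}$ is the Dirac class of the first end $P\times(0,\infty)$ of $N$, pushed forward by $f|_P\times\mathrm{id}$. By (F3), this is the suspension of $\pm\mu(\partial c)$, which proves (2).
\end{proof}

\subsection{Closed cycles over a Moore space}
Let $\Delta\subset\C$ be the closed unit disc. Let $Y$ be the quotient of $\Delta$ in which boundary points with the same $k$-th power are identified. Define
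$$\iota:S^1\to Y,\quad \iota(z^k)=[z],\qquad\qquad u:Y\setminus\{0\}\to S^1,\quad u[z]=(z/|z|)^k .$$
Thus $Y$ is the circle $\iota(S^1)$ with a $2$-cell attached by a map of degree $k$, and $u\circ\iota=\mathrm{id}$. We take $*=\iota(-1)$ as base point. We regard $S^1$, with the trivial line bundle and the map $\iota$, as a closed cycle over $Y$, and put $\gamma=\mu(S^1)\in K_1(Y)$.

Let $H$ be either $K(-)$ or $K^{\ana}(-;\zk)$. Write
$$\widetilde H_*(X\times Y)=H_*(X\times Y)/H_*(X\times *)\cong H_*(X\times(Y\setminus *)).$$
The space $Y\setminus *$ is the union of an open $1$-cell and an open $2$-cell. The exact sequence of this decomposition, after the suspension isomorphisms, reads
\begin{equation}\label{moore}
H_n(X)\xrightarrow{\,k\,}H_n(X)\xrightarrow{\times\gamma}\widetilde H_{n+1}(X\times Y)\xrightarrow{\,q\,}H_{n-1}(X)\xrightarrow{\,k\,}H_{n-1}(X).
\end{equation}
Here $q(y)$ is characterized as follows: for an open disc $\Delta'\subset\Delta$ about $0$, the restriction of $y$ to $X\times\Delta'$ is the product of $q(y)$ with the Dirac class of $\Delta'$.

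We now define a $\zk$-cycle $\Sigma$ over $Y$. The rational function $w(z)=2z^k/(1-z^k)$ has degree $k$, and its only possible critical values are $w(0)=0$ and $w(\infty)=-2$. So
$$\Sigma=\{z\in\C\cup\{\infty\} : |w(z)|\le3\}$$
is a sphere with $k$ holes, and $w/3$ identifies each boundary circle with $S^1$. Polar coordinates of $w$ provide collars. All $\spinc$ structures on an oriented circle are isomorphic, so $(\Sigma,S^1)$ is a $\spinc$ $\zk$-manifold. The set $\{|w|\le1\}$ is a disc with a coordinate $\zeta$ such that $\zeta^k=w$. Define $\sigma:\Sigma\to Y$ by
$$\sigma=[\zeta]\ \text{ where } |w|\le1,\qquad \sigma=\iota(w/|w|)\ \text{ where } |w|\ge1 .$$
With $\sigma$ and the trivial line bundle, $\Sigma$ is a $\zk$-cycle over $Y$ whose boundary cycle is $S^1$.

\begin{define}
Let $c$ be a $\zk$-cycle over $X$. Consider the $\zk$-cycles $c\times S^1$ and $\pm\,\partial c\times\Sigma$ over $X\times Y$, with the sign chosen so that their boundary cycles are opposite. Their disjoint union has the compact cap $P\times S^1\times[0,1]$. We denote the resulting closed cycle over $X\times Y$ by
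$$Tc=(Q\times S^1)\ \cup\ k(P\times S^1\times[0,1])\ \cup\ \pm(P\times\Sigma).$$
\end{define}

\begin{prop}\label{formula}
For every $\zk$-cycle $c$ of degree $n$,
$$r\mu(Tc)=\Phi(c)\times\gamma\ \pm\ \mu(\partial c)\times\Phi(\Sigma)\qquad\text{in } K^{\ana}_{n+1}(X\times Y;\zk).$$
\end{prop}
\begin{proof}
Apply Proposition \ref{cap} to this cap, and then Lemma \ref{props}(1).
\end{proof}

To go in the other direction, we take the preimage of the $k$ radii $\{0\}\cup u^{-1}(1)$ of $Y$. Let $M$ be a compact manifold. Call $g:M\to Y$ \emph{regular} if:
\begin{itemize}
\item $g$ is smooth near $P=g^{-1}(0)$, with $0$ as a regular value;
\item $u\circ g$ is smooth on $M\setminus P$, with $1$ as a regular value;
\item $g$ is independent of the collar coordinate near $\partial M$.
\end{itemize}

Every map is homotopic to a regular one, and the homotopy can fix the boundary if the map is already regular there. To see this, make $g$ independent of the collar coordinate, and use ordinary transversality in the open $2$-cell to arrange the first condition. Then $u\circ g$ is a submersion on a punctured neighbourhood of $P$. By ordinary transversality again, there is a small real function $\phi$, vanishing near $P$ and near the boundary, such that $e^{i\phi}(u\circ g)$ is smooth with $1$ as a regular value. Rotations of $\Delta$ descend to $Y$, so we may replace $g$ by $e^{i\phi/k}g$. (If $g$ is not yet regular on $\partial M$, first apply this procedure to $\partial M$.)

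\begin{define}
Let $m=(M,E,(f,g))$ be a closed cycle over $X\times Y$ with $g$ regular. For a small disc $\Delta'$ about $0$, we have $g^{-1}(\Delta')\cong P\times\Delta'$, with $g$ the projection. The hypersurface $(u\circ g)^{-1}(1)$ meets this set in the product of $P$ with $k$ open radii. Adding a copy of $P$ at the inner end of each radius gives a compact manifold $Q$ with $\partial Q=kP$. There is a smooth map $Q\to M$ that is the identity on each copy of $P$, and we pull back $E$ and $f$ along it.

The normal bundle of $Q$ is framed by $d(u\circ g)$. We give $Q$ the $\spinc$ structure for which a tubular neighbourhood is the product $Q\times\R$. The $k$ boundary components then carry the $\spinc$ structures on $P$ determined by the normal framing $dg$ and its rotations through the angles $2\pi j/k$, $0\le j<k$. Performing these rotations identifies them. The result is a $\zk$-cycle $Sm$ over $X$.
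\end{define}

\begin{lemma}\label{seifert}
The construction $S$ induces a surjective homomorphism
$$\bar S:\widetilde K_{n+1}(X\times Y)\to K_n^{\geo}(X;\zk),\qquad \bar S(\mu(m))=[Sm].$$
Moreover, $\bar S(\mu(Tc))=[c]$ for every $\zk$-cycle $c$.
\end{lemma}
\begin{proof}
Suppose that a regular cycle $m$ bounds $\bar M$. Make the map $\bar M\to Y$ regular without changing it on $M$, and apply the same construction to $\bar M$. We obtain a manifold $\bar P$ with boundary $P$, and a manifold with corners $\bar Q$ whose faces are $Q$ and $k$ copies of $\bar P$. After smoothing the corners, these exhibit $Sm$ as a boundary in the sense of Definition \ref{defcap}. Since $S$ preserves disjoint unions and opposites, it preserves bordism. In particular, $[Sm]$ is defined for every closed cycle $m$, independently of how its map is made regular.

The construction clearly respects direct sums. The projection $\pi$ of a modification $m^V$ is a submersion, so $g\circ\pi$ is regular when $g$ is, and $S(m^V)$ is the modification of $Sm$ by the pullback of $V$. Thus $S$ is defined on $K^{\geo}_{n+1}(X\times Y)$. It vanishes on cycles over $X\times *$, because $Q$ is then empty. Theorem \ref{bhs}, applied to $X\times Y$ and to $X\times *$, now gives $\bar S$.

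We have $\sigma^{-1}(0)=\{0\}$ and $u\circ\sigma=w/|w|$. The set $\{0\le w\le3\}=\{0\le z^k\le3/5\}$ consists of $k$ segments joining $0$ to the $k$ boundary circles of $\Sigma$, and $w$ has no critical point on them other than $0$. Hence $Tc$ is regular. The cycle $STc$ is $Q\times\{1\}$ with a cylinder over $P$ attached to each boundary component, and the data on these cylinders are pulled back from $P$. The identifications of the $\spinc$ structures on the boundary components can only have changed by constants in $U(1)$, which a gauge transformation on the cylinders removes. So $STc$ is $c$ with longer collars, and $[STc]=[c]$.
\end{proof}

\subsection{Map between geometric and analytic $K$-homology with coefficients}
\begin{prop}\label{modif}
For every vector bundle modification $c^V$ of a $\zk$-cycle $c$, we have $\Phi(c^V)=\Phi(c)$.
\end{prop}
\begin{proof}
The cycle $\partial(c^V)$ is the modification of $\partial c$ by $V|_P$. The pullbacks of $V$ to the pieces of $Tc$ glue to a $\spinc$ bundle, and $T(c^V)$ is the modification of $Tc$ by this bundle. These are modifications of closed cycles, so $\mu(\partial(c^V))=\mu(\partial c)$ and $\mu(T(c^V))=\mu(Tc)$. Proposition \ref{formula} gives
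$$\bigl(\Phi(c^V)-\Phi(c)\bigr)\times\gamma=0 .$$
By \eqref{moore}, the difference $\Phi(c^V)-\Phi(c)$ is divisible by $k$. By Lemma \ref{kills}, it is zero.
\end{proof}

\begin{theorem}\label{main}
For every finite CW-complex $X$, the map of Definition \ref{defPhi} induces an isomorphism
$$\Phi:K_*^{\geo}(X;\zk)\to K_*^{\ana}(X;\zk).$$
\end{theorem}
\begin{proof}
The map is well-defined by additivity, Corollary \ref{bordism} and Proposition \ref{modif}. Consider the following diagram, whose rows are the exact sequences \eqref{moore} and \eqref{bock}:
$$\minCDarrowwidth16pt\begin{CD}
K_n(X) @>k>> K_n(X) @>{\times\gamma}>> \widetilde K_{n+1}(X\times Y) @>q>> K_{n-1}(X) @>k>> K_{n-1}(X)\\
@| @| @VV{\Phi\circ\bar S}V @| @|\\
K_n(X) @>k>> K_n(X) @>r>> K^{\ana}_n(X;\zk) @>\delta>> K_{n-1}(X) @>k>> K_{n-1}(X)
\end{CD}$$
We check that the two inner squares commute up to sign. Since $\mu$ is onto, it is enough to do so on closed cycles.

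If $m$ is a closed cycle over $X$, then $S(m\times S^1)=m$. So $\Phi\bar S(\mu(m)\times\gamma)=\Phi(m)=r\mu(m)$.

Now let $m=(M,E,(f,g))$ be a regular cycle over $X\times Y$. By (F3), the restriction of $\mu(m)$ to $X\times\Delta'$ is the twisted Dirac class of $g^{-1}(\Delta')\cong P\times\Delta'$, pushed forward by $(f,g)$. On $P\times\Delta'$, the bundle is pulled back from $P$, the $\spinc$ structure is a product, and $(f,g)$ is properly homotopic to $f|_P\times\mathrm{id}$. Hence $q\mu(m)=\pm\mu(\partial Sm)$. By Lemma \ref{props}(2), this equals $\pm\delta\Phi(Sm)$.

The Five Lemma shows that $\Phi\circ\bar S$ is bijective. Since $\bar S$ is surjective by Lemma \ref{seifert}, both $\bar S$ and $\Phi$ are bijective.
\end{proof}

\section{Connection with the Freed-Melrose Index Theorem}
The proof gives two further results. The second is the main theorem of \cite{Dee1}.

\begin{cor}\label{cor}
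Let $X$ be a finite CW-complex.
\begin{enumerate}
\item The formula $[c]\mapsto\mu(Tc)$ defines an isomorphism from $K_n^{\geo}(X;\zk)$ to $\widetilde K_{n+1}(X\times Y)$.
\item The geometric Bockstein sequence
$$\cdots\to K^{\geo}_n(X)\xrightarrow{\,k\,}K^{\geo}_n(X)\to K_n^{\geo}(X;\zk)\xrightarrow{\,\partial\,}K^{\geo}_{n-1}(X)\to\cdots$$
is exact.
\end{enumerate}
\end{cor}
\begin{proof}
The map in (1) is the inverse of $\bar S$, by Lemma \ref{seifert}. For (2), the identities $\Phi(m)=r\mu(m)$ and $\delta\Phi(c)=\pm\mu(\partial c)$ show that the isomorphisms $\mu$ and $\Phi$ carry this sequence to \eqref{bock}.
\end{proof}

Finally, let $X$ be a point and let $c$ be even-dimensional. Then $\Phi(c)$ is Rosenberg's analytic $\zk$-index \cite{Ros}. The three groups
$$\widetilde K_1(Y)\xrightarrow{\ \bar S\ }K_0^{\geo}(pt;\zk)\xrightarrow{\ \Phi\ }K_0^{\ana}(pt;\zk)$$
are cyclic of order $k$, with corresponding generators $\gamma$, $[pt]$ and $r(1)$. Hence, for $j\in\zk$,
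$$\Phi(c)=j\,r(1)\iff [c]=j\,[pt]\iff \mu(Tc)=j\,\gamma .$$
In particular, the analytic index of a $\zk$-manifold can be read off from the closed manifold $Tc$. The topological $\zk$-index is a homomorphism on $K_0^{\geo}(pt;\zk)$ that takes the value $1$ on $[pt]$ (see \cite{Dee1}), so it also equals $j$. As observed in \cite{Dee2}, this equality is the Freed-Melrose theorem \cite{FM} for twisted Dirac operators, in Rosenberg's formulation.

\end{document}
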